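\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\title[How many crossings force one of three knots?]{How many crossings force a torus knot, a twist knot, or a sum of trefoils?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Medina and Salazar proved that, for even $m$, all sufficiently large reduced shadows resolve into the torus knot $T_{2,m+1}$, the twist knot $T_m$, or a connected sum of $m$ trefoils. We show that the number of crossings required has order exactly $m^3\log m$. We also find its order when the sizes of the three knots vary independently.
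\end{abstract}

\maketitle

\section{Introduction}

A \emph{shadow} is a knot diagram with its over/under information removed. It \emph{resolves into} each knot that can be obtained by supplying this information, and it is \emph{reduced} if it cannot be disconnected by deleting a crossing. We write $T_q$ for the twist knot with $q+2$ crossings, so that $T_2$ is the figure-eight knot. Knots are taken up to mirror image, and the trefoils in a connected sum may have either handedness.

Let $m\ge2$ be even. By the main theorem of Medina and Salazar~\cite{MS}, there is a least integer $n(m)$ such that every reduced shadow with at least $n(m)$ crossings resolves into $T_{2,m+1}$, into $T_m$, or into a connected sum of $m$ trefoils.

\begin{question}
How fast does $n(m)$ grow?
\end{question}

The proof in~\cite{MS} bounds $n(m)$ by the Ramsey number $R(m+1,3m^2,9m^5)$, which is at least exponential in $m$. Connected sums of pretzel shadows give a cubic lower bound, as we shall see. The truth is slightly larger than cubic.

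\begin{theorem}\label{thm:diag}
There are constants $c,C>0$ such that, for all even $m\ge2$,
\[
c\,m^3\log m\le n(m)\le C\,m^3\log m .
\]
\end{theorem}

This follows from a more general statement. Let $n(p,q,r)$ be the least $n$ such that every reduced shadow with at least $n$ crossings resolves into $T_{2,p+1}$, into $T_q$, or into a connected sum of $r$ trefoils.

\begin{theorem}\label{thm:main}
For all even $p\ge4$ and all integers $q,r\ge2$,
\[
n(p,q,r)=\Theta\bigl(pqr\log\min\{p,q,r\}\bigr).
\]
\end{theorem}

Here $q$ may be odd. All implied constants in this paper are absolute.

\subsection{Related work}

The subject goes back to Taniyama, who determined the shadows of the knots with at most five crossings~\cite{Ta1} and found large torus links above two-component shadows~\cite{Ta2}. Alba and Salazar~\cite{AS} recently turned characterizations of this kind into linear-time algorithms.

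We know of no published improvement of the bound in~\cite{MS}. One can, however, replace Ramsey's theorem there by the Erd\H{o}s--Szekeres theorem for ordered matchings of Dudek, Grytczuk and Ruci\'nski~\cite[Theorem~1]{DGR}, and this gives $n(m)=O(m^8)$. Our upper bound uses essentially the four patterns of~\cite{MS}, with a different counting argument.

The logarithm comes from circle graphs. Kostochka~\cite{Ko} found circle graphs with clique number $\omega$ and chromatic number $\Omega(\omega\log\omega)$. Davies~\cite{Da} proved the matching upper bound, which we use, and gave a simpler construction. The harmonic weights in our examples are borrowed from these constructions. Most of our work goes into showing that no resolution of the examples is one of the three knots. For this we use the bound of Agol~\cite{Ag} and Lackenby~\cite{La} on lengths of boundary slopes. We also use quasimorphisms obtained by summing truncated projections, an idea found in~\cite{HO,FPS}; our truncation is chosen so that they vanish on prescribed elements.

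\section{Proof of Theorem~\ref{thm:main}}

The upper bound has two ingredients: four patterns that force one of our knots, and a Structure Lemma that bounds the size of a reduced shadow without these patterns. For the lower bound we take connected sums of pretzel shadows when $\min\{p,q,r\}$ is small, and of closed braids decorated with hooks when it is large. In this section we state these ingredients and deduce the theorem.

\subsection{Chords and subarcs}

View a shadow $S$ as the image of a circle, and identify each crossing with the \emph{chord} that joins its two preimages. Every chord crosses an even number of chords, and $S$ is reduced exactly when this number is never zero. A set of chords is a \emph{clique} if any two of them cross, and \emph{independent} if no two do.

A \emph{subarc} is the image of an arc of the circle; disjointness and containment of subarcs refer to these arcs. A subarc is \emph{closed} if its ends are the ends of a chord, its \emph{root}. A minimal closed subarc is a simple closed curve, called a \emph{loop}. \emph{Erasing} a closed subarc gives a new shadow, whose chords are those with no end on that subarc. If the new shadow resolves into $K$, then so does the old one: lay the erased part above the rest as an unknot. Following~\cite{MS}, a subarc $A$ is \emph{nontrivial} if it contains a loop that the rest of $A$ crosses at least twice.

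\subsection{Four patterns and the Structure Lemma}

We take three patterns from~\cite{MS}.

\begin{fact}\label{fac:ms}
Let $S$ be a shadow.
\begin{enumerate}
\item[(a)] If $p$ is even and $S$ has a clique of size $p+1$, then $S$ resolves into $T_{2,p+1}$.
\item[(b)] If $S$ has $r$ disjoint nontrivial subarcs, then $S$ resolves into a connected sum of $r$ trefoils.
\item[(c)] The conclusion of \textup{(b)} also holds if some independent set of chords cuts the disk into regions, $r$ of which contain two crossing chords each.
\end{enumerate}
\end{fact}

Parts (a) and (b) are \cite[Lemmas 2.1 and 2.3]{MS}. Part (c) follows by removing outermost regions one at a time: apply \cite[Observations 2.5 and 4.5]{MS} to the $r$ given regions, and erase the others.

\begin{lemma}\label{lem:twist}
Let $q\ge2$. If some chord of $S$ crosses $q$ independent chords, then $S$ resolves into $T_q$.
\end{lemma}

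For even $q$ this is \cite[Lemma 2.2]{MS}. In Section~\ref{sec:twist} we give a different proof, which covers odd $q$ and controls the sign of the clasp relative to the twisting. This sign matters, because the wrong one produces $T_{q-1}$.

\begin{lemma}[Structure Lemma]\label{lem:structure}
Let $p,q,r\ge2$, and let $S$ be a reduced shadow such that:
\begin{enumerate}
\item[(A)] there is no clique of size $p+1$;
\item[(B)] no chord crosses $q$ independent chords;
\item[(C)] no shadow obtained from $S$ by zero or more erasures has $r$ disjoint nontrivial subarcs;
\item[(D)] there is no independent set as in Fact~\textup{\ref{fac:ms}(c)}.
\end{enumerate}
Then $S$ has $O(pqr\log\min\{p,q,r\})$ crossings.
\end{lemma}

This is proved in Section~\ref{sec:structure}.

\subsection{Two kinds of shadows that avoid the three knots}

Fix $p,q,r$ as in Theorem~\ref{thm:main}, and put $m=\min\{p,q,r\}$. Let $B_0$ be the standard pretzel shadow with $p-1$ columns of $Q_0$ crossings each, where $Q_0$ is the largest odd integer not exceeding $\max\{1,q/4\}$. It is reduced and has $\Omega(pq)$ crossings.

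\begin{lemma}\label{lem:pretzel}
The shadow $B_0$ does not resolve into $T_{2,p+1}$, into $T_q$, or into a connected sum of two or more trefoils.
\end{lemma}

For large $m$, put
\[
N=\lfloor m^{1/20}\rfloor,\qquad P=\lfloor p/4\rfloor,\qquad Q=2\lfloor q/8\rfloor .
\]
The lines $\ell_i\colon y=ix+i^2$, for $1\le i\le N$, directed from left to right, form a braid shadow. For $i<j$, call the crossing of $\ell_i$ and $\ell_j$ the \emph{principal crossing} $ij$. It lies at $x=-i-j$, so each line meets the others in decreasing order of index. Append a braid shadow with at most $\binom N2$ crossings so that the closure is a single curve that runs through $\ell_1,\dots,\ell_N$ in this order.

A \emph{hook} on two adjacent strands is made as follows. Push a finger of the lower strand across the upper one, creating two crossings (the \emph{clasp}). Then twist the base of the finger to create $Q$ more crossings (the \emph{stem}). Let $B_1$ be obtained from the closed braid by putting
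\[
w_{ij}=\Bigl\lfloor \frac{P}{j-i+1}\Bigr\rfloor
\]
consecutive hooks on the two strands leaving each principal crossing $ij$.

Without its stem crossings, $B_1$ is a closed braid shadow in which every generator occurs at least twice, and such a shadow is reduced. Each stem chord crosses the chords of its clasp. Hence $B_1$ is reduced. It has at least $Q\sum w_{ij}=\Omega(pqN\log N)$ crossings.

\begin{lemma}\label{lem:hooks}
If $m$ exceeds an absolute constant $m_0$, then $B_1$ does not resolve into $T_{2,p+1}$, into $T_q$, or into a connected sum of $N$ or more trefoils.
\end{lemma}

The proofs of these two lemmas occupy Sections~\ref{sec:lower}--\ref{sec:quasi}.

\subsection{Proof of the theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound follows from Fact~\ref{fac:ms} and Lemmas~\ref{lem:twist} and~\ref{lem:structure}.

For the lower bound, take a connected sum of $r-1$ copies of $B_0$ if $m\le m_0$, and of $\lfloor r/N\rfloor$ copies of $B_1$ otherwise. This shadow is reduced and has $\Omega(pqr\log m)$ crossings. Each of its resolutions is a connected sum of resolutions of the copies. By the uniqueness of prime decomposition and Lemmas~\ref{lem:pretzel} and~\ref{lem:hooks}, none is $T_{2,p+1}$, $T_q$, or a sum of $r$ trefoils.
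\end{proof}

\section{Proof of Lemma~\ref{lem:twist}}\label{sec:twist}

The given chords occur in the cyclic order $y\,u_1\cdots u_q\,y\,u_q\cdots u_1$. Let $Z$ be the closed subarc with root $u_1$ that contains the first $y$, and $Z'$ the one with root $u_q$ that contains the second. As long as $Z$ contains a loop that does not cross $Z'$, erase this loop. The chords $y,u_1,\dots,u_q$ survive, so we may assume that some loop $L$ in $Z$ crosses $Z'$. Since both are closed curves, they cross at least twice.

Cut off the corner of $L$ at its root by a short auxiliary arc. A homeomorphism of the sphere takes the resulting simple closed curve to $\RR\cup\{\infty\}$, and the auxiliary arc to the part outside $[-1,1]$. Then $S$ consists of $[-1,1]$ and an arc $\gamma\colon[0,1]\to\CC$ from $-1$ to $1$ whose interior meets $\RR$ only in $(-1,1)$, transversally. Let $s_i<t_i$ be the parameters of $u_i$, and let $s_*<t_*$ be the parameters of two crossings of $Z'$ with $L$. We have
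\[
0<s_1<\dots<s_q<s_*<t_*<t_q<\dots<t_1<1 .
\]

A \emph{descent} is a path in $\{(s,t):0\le s<t\le1\}$ that starts at $(0,1)$, along which $s$ never decreases, $t$ never increases, and $\gamma(s)\ne\gamma(t)$. Its \emph{angle} $\theta$ is the total change in the argument of $\gamma(t)-\gamma(s)$.

\begin{observation}\label{obs:descent}
Let $k\ge0$ be an integer. Suppose that a descent ends at $(s_0,t_0)$, that $\gamma(s_0)$ and $\gamma(t_0)$ are on opposite sides of $\RR$, and that $k\pi<|\theta|<(k+1)\pi$. Then $S$ resolves into $T_k$.
\end{observation}

\begin{proof}
Perturb the descent to be strictly monotone. As it is traversed, give $\gamma(s)$ and $\gamma(t)$ a common height that decreases from $1$ to $0$. This produces a $2$-braid, as in~\cite{Ta2,MS}. Lift $\gamma([s_0,t_0])$ to an arc below height $0$ with a single minimum. Leave $[-1,1]$ at height $0$, and join its ends to the top of the braid by vertical segments.

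These two segments can be pushed outward along $\RR$, away from the braid. Hence the knot depends only on the interval between consecutive multiples of $\pi$ that contains $\theta$. For $\theta=j\pi+\pi/2$ with $j\in\ZZ$, the projection to the vertical plane through $\RR$ shows $j$ signed half-twists closed up by a fixed clasp. The determinant is therefore $|2j+1|$ for all $j$, or $|2j-1|$ for all $j$. Reflection in this plane exchanges $j$ and $-j-1$, so it is the former. Thus $j=k$ and $j=-k-1$ both give $T_k$.
\end{proof}

Let $\mathcal A\subset\ZZ$ be the set of values $\theta/\pi$ of the descents that end at a point $(s,t_*)$ with $0<s\le s_*$ and $\gamma(s)\in\RR$. By perturbing such an endpoint, we can put the two points of $\gamma$ on opposite sides of $\RR$ in either order, and so slightly increase or slightly decrease $\theta$. By Observation~\ref{obs:descent}, it suffices to find an element of $\mathcal A$ of absolute value $q$ or $q+1$.

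The zeros of $\gamma(t)-\gamma(s)$ with $s<t$ are the self-crossings of $\gamma$, and each has index $\pm1$. Two descents with the same endpoint are related by sweeping across zeros one at a time, and each sweep changes $\theta/\pi$ by $\pm2$. Take a monotone path to $(s_*,t_*)$ through all the points $(s_i,t_i)$. It can be pushed to either side of each of them independently, so two elements of $\mathcal A$ differ by $2q$. One of them has absolute value at least $q$.

Now consider the descent that first moves $t$ to $t_*$, and then moves $s$. After the first stage its angle is $0$, since $\gamma$ avoids $(-\infty,-1)$. In the second stage, $\theta/\pi$ changes by at most $1$ between consecutive visits of $\gamma(s)$ to $\RR$. Together with the sweeping argument, this shows that consecutive elements of $\mathcal A\cup\{0\}$ differ by at most $2$. So the required element exists. \qed

\section{Proof of Lemma~\ref{lem:structure}}\label{sec:structure}

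Call an arc of the circle \emph{rich} if zero or more erasures inside it make it a nontrivial subarc. Read the chord ends in order, and repeatedly cut off the shortest rich initial segment. By (C) this happens fewer than $r$ times. Make the last chord end of each such segment into an arc of its own. The circle is now divided into at most $2r$ arcs, none of them rich, which we call \emph{basic}. A chord is \emph{internal} if both its ends lie in one basic arc, and \emph{external} otherwise.

\begin{proposition}\label{pro:ratio}
There is $\Lambda=O(p\log\min\{p,q,r\})$ such that every set $\mathcal C$ of external chords has an independent subset of size at least $|\mathcal C|/\Lambda$.
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:structure}, assuming Proposition~\ref{pro:ratio}]
Let $\mathcal N$ be an independent set of external chords. Sort it into \emph{bundles} according to the pair of basic arcs joined. These pairs form an outerplanar graph, so there are at most $4r$ bundles. Each bundle is linearly ordered. A \emph{block} is a run of consecutive chords of a bundle, and it is \emph{full} if the strip between its first and last chords contains two crossing chords of $S$. Disjoint blocks have disjoint strips. So by (D) there are fewer than $r$ disjoint full blocks.

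Every block of $2q-1$ chords is full. Indeed, some chord crosses its middle chord, and by (B) this chord crosses neither the first nor the last. Hence $|\mathcal N|\le 2q(r+4r)$, and there are at most $10\Lambda qr$ external chords.

We now count the internal chords. In each basic arc, erase loops one at a time until no internal chord is left, and let $\mathcal R$ be the set of their roots. Since the arc is not rich, each erasure removes at most one internal chord besides the root. Thus $\mathcal R$ contains at least half of the internal chords. It is independent, because an erasure removes every remaining chord that crosses the root.

Each chord of $\mathcal R$ spans an interval in its basic arc. Call the minimal such intervals \emph{leaves}, and let $\ell$ be their number. Each leaf $u$ contains a loop of $S$. At least two chords cross the root of this loop, and at most one of them is internal. So some external chord $e(u)$ has an end in $u$. It crosses every chord of $\mathcal R$ whose interval contains $u$, and therefore $|\mathcal R|\le q\ell$ by (B).

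Choose at least $\ell/2$ leaves with distinct chords $e(u)$. Among these chords choose an independent set of size at least $\ell/(2\Lambda)$. In each of its bundles, at least half of the chords have their leaves in the same basic arc; keep only these. Now every block $e(u),e(u'),e(u'')$ is full. Indeed, the three leaves are disjoint, so the chord spanning $u'$ lies in the strip, where it crosses $e(u')$. Hence $\ell/(4\Lambda)\le 3r+2\cdot4r$, and there are at most $2q\ell\le88\Lambda qr$ internal chords.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:ratio}]
We use two standard remarks.
\begin{enumerate}
\item[(1)] The chords with exactly one end in a given arc split into $p$ independent sets. This holds by (A), since their crossing graph is a permutation graph. In particular, by (B), each chord crosses fewer than $pq$ others.
\item[(2)] If an arc is divided into $s$ parts, the chords joining distinct parts split into $p\lceil\log_2s\rceil$ independent sets. To see this, apply (1) to the chords joining the two halves, and recurse in both halves simultaneously.
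\end{enumerate}

Let $\mathcal N$ be a largest independent subset of $\mathcal C$, and let $\alpha=|\mathcal N|$. By (2), $|\mathcal C|=O(\alpha p\log r)$. A circle graph with clique number at most $p$ has chromatic number $O(p\log p)$~\cite[Theorem~1]{Da}, so also $|\mathcal C|=O(\alpha p\log p)$. It remains to prove that $|\mathcal C|=O(\alpha p\log q)$.

Divide the circle anew into $M=\lceil2\alpha/q\rceil$ arcs, each with at most $q$ ends of chords of $\mathcal N$. Every chord of $\mathcal C\setminus\mathcal N$ crosses a chord of $\mathcal N$. So if both its ends lie in one of the new arcs, they are separated there by an end of a chord of $\mathcal N$. By (2), at most $\alpha p\lceil\log_2(q+1)\rceil$ chords are of this kind. We are done if $M\le1$, and otherwise $M\le4\alpha/q$.

Call a pair of new arcs \emph{heavy} if more than $pq$ chords of $\mathcal C$ join them, and \emph{light} otherwise. Among the chords of light pairs, a greedy choice selects a fraction at least $1/(2pq)$ that are independent and join distinct pairs. By outerplanarity at most $2M$ chords are selected. So the light pairs have at most $4pqM\le16\alpha p$ chords in all.

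By (1), no two heavy pairs interleave around the circle. The heavy pairs thus form an outerplanar graph, which is a union of two forests and hence of four star forests. In a star forest, chords of different stars do not cross, and (1) applies to each star. So the heavy pairs have at most $4\alpha p$ chords in all.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:pretzel} and~\ref{lem:hooks}}\label{sec:lower}

Both $T_{2,p+1}$ and $T_q$ are two-bridge knots, so the following standard remark applies to them.

\begin{observation}\label{obs:two}
If a diagram of a two-bridge knot contains a sum of rational tangles with odd denominators, then at most two of the summands are not integer tangles.
\end{observation}

\begin{proof}
Suppose that $s\ge3$ summands are not integer tangles. The double branched cover of the sum is Seifert fibered over a disk with $s$ exceptional fibers, and it lies in a lens space. Its boundary must compress on the outside, so one of its Dehn fillings is a connected summand of the lens space. But the group of every filling maps onto the orbifold group of a sphere with $s$ cone points, which is not cyclic.
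\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pretzel}]
A resolution $K$ of $B_0$ is a pretzel knot with $p-1$ odd entries. Its genus is less than $p/2$, so $K\ne T_{2,p+1}$. Its double branched cover is Seifert fibered with first homology of odd order, and so is irreducible. Thus $K$ is not a sum of two or more trefoils.

Suppose that $K=T_q$. Then $Q_0>1$, so $q\ge12$. By Observation~\ref{obs:two}, all entries outside some two columns are $\pm1$. After flypes and cancellations, these entries become $e$ entries of the same sign. The symmetrized Seifert form then has size $e+1$ and a definite subspace of dimension $e-1$. The signature of $T_q$ is at most $2$ in absolute value, so $e\le5$. This gives a diagram of $T_q$ with at most $q/2+5<q+2$ crossings, which is impossible.
\end{proof}

For $B_1$ we need three tools. The first explains the choice of the numbers $w_{ij}$.

\begin{observation}\label{obs:weight}
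The sum of $w_{ij}$ over any clique of principal crossings is at most $P$.
\end{observation}

\begin{proof}
Each line meets the others in decreasing order of index. So two principal chords with the same first index, or with the same second index, do not cross. A clique $i_1j_1,\dots,i_sj_s$ can therefore be ordered so that $i_1<\dots<i_s\le j_1<\dots<j_s$. Then $j_a-i_a+1\ge s$ for every $a$.
\end{proof}

The second tool is Alexander colouring. Fix $\tau\in\CC\setminus\{0,1\}$. A \emph{colouring} of an oriented diagram assigns complex numbers to its arcs so that, at a crossing with overarc $b$ and underarc $a$ on its right, the underarc on its left is $b+\tau(a-b)$. Nonconstant colourings exist exactly when $\tau$ is a root of the Alexander polynomial. For a sum of $s$ trefoils and $\tau=e^{i\pi/3}$, the colourings form a space of dimension $s+1$.

A resolved hook whose clasp is not alternating is a trivial tangle, and we always remove it. Consider any other resolved hook, and cancel opposite crossings in its stem. This leaves $h$ signed full twists, where $|h|\le q/8$, and the hook is the rational tangle $2/(4h\pm1)$. Let $a_0,a_1,a_2,a_3$ be the colours of the lower strand as it enters the hook, reaches the clasp, leaves the clasp, and leaves the hook. Let $b_0,b_1$ be the colours of the upper strand as it enters and leaves.

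\begin{observation}\label{obs:colour}
For some choice of signs,
\[
a_0-b_0=\bigl(1\pm h(\tau^{\pm1}-1)^2\bigr)(a_1-b_0).
\]
Moreover, $a_3-a_0$ and $b_1-b_0$ have the form $\pm\tau^j(\tau-1)(a_1-b_0)$ with $|j|\le2$.
\end{observation}

\begin{proof}
A full twist of the stem shifts both colours by $\pm(\tau-1)$ times their difference. So $a_1-a_0=a_2-a_3=\pm h(\tau-1)(a_1-a_2)$. Depending on the sign of the clasp, $a_2-a_1$ equals $(\tau-1)(a_1-b_0)$ or $-\tau^{-2}(\tau-1)(a_1-b_0)$. In both cases $b_1-b_0=-\tau(a_2-a_1)$.
\end{proof}

The third tool is the main one. Let $D$ be an oriented knot diagram that consists of at most $t$ \emph{stems} (rows of any number of full twists on two oppositely directed strands) and at most $t$ other crossings. Let $I$ be a set of these other crossings. For $k\in\ZZ^I$, let $K(k)$ be obtained by inserting $k_e$ full twists in the two strands that leave $e$, for each $e\in I$.

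\begin{proposition}\label{pro:rigid}
Suppose that $K(k)$ is $T_q$ or $T_{2,p+1}$. Then $K(k)$ is equivalent to some $K(k')$ with $|k'_e|=O(t^3)$ for all $e\in I$, with at most one exception. An exception occurs only for $T_{2,p+1}$, and then $k'_e=\sum_{a\in Y}k_a$ for some clique $Y\subseteq I$ of chords of $D$.
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{lem:hooks}, assuming Proposition~\ref{pro:rigid}]
Let $K$ be a resolution of $B_1$.

For $\tau=e^{i\pi/3}$, the numbers $(\tau^{\pm1}-1)^2$ are not real, so the factor in Observation~\ref{obs:colour} is nonzero. The colours entering a hook therefore determine all its colours. Hence a colouring of $K$ is determined by the $N$ colours at the start of the braid, and $K$ is not a sum of $N$ or more trefoils.

Suppose now that $K$ is $T_{2,p+1}$ or $T_q$. By Observation~\ref{obs:two}, at most two of the hooks following each principal crossing have $h\ne0$. A hook with $h=0$ is a full twist of the two strands, and can be moved past the other hooks. So $K=K(k)$, where $I$ is the set of principal crossings, $|k_{ij}|\le w_{ij}$, and $t=3N^2$. Let $k'$ be given by Proposition~\ref{pro:rigid}.

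Let $K=T_{2,p+1}$. By Observation~\ref{obs:weight}, the diagram of $K(k')$ has at most $2P+O(t^4)$ crossings outside its stems. The bigons of a stem are Seifert circles, so Seifert's algorithm gives
\[
p=2\operatorname{genus}(K)\le 2P+O(t^4)\le p/2+O(m^{2/5}).
\]
This is false for large $m$.

Let $K=T_q$. Its Conway polynomial is $1\pm\lceil q/2\rceil z^2$, so $K(k')$ has a nonconstant colouring with $|\tau^{\pm1}-1|^2\le4/q$. The factor in Observation~\ref{obs:colour} then has modulus at least $1/2$. In particular, the set of colours that occur outside the hooks has diameter $d>0$. A strand changes its colour by $O(d/\sqrt q)$ when it passes a hook, and also when it passes any of the $O(t^4)$ other crossings. Travelling along the knot, we obtain $d=O(t^4d/\sqrt q)$. So $q=O(t^8)=O(m^{4/5})$, which is again false for large $m$.
\end{proof}

\section{Proof of Proposition~\ref{pro:rigid}}\label{sec:rigid}

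For $e\in I$, let $c_e$ be a small circle around the two strands that leave $e$, oriented to have linking number $2$ with $K=K(k)$. These circles bound disjoint disks $\Delta_e$, each meeting $K$ twice. For $X\subseteq I$, let $E_X$ be the exterior of the non-split link $K\cup\bigcup_{e\in X}c_e$. For $e\in X$, let $\partial_e$ be the boundary torus around $c_e$, with meridian $\mu_e$ and longitude $\lambda_e\subset\Delta_e$. Two circles are \emph{parallel} in $E_X$ if their longitudes cobound an annulus in $E_X$.

We will start with $X=I$ and remove its elements one at a time. The difficulty is to keep the bounds on the removed coordinates of $k$ from compounding exponentially. We do this by bounding their sums over free homotopy classes.

Call a boundary torus $\partial_0$ of a non-split link exterior \emph{good} if its JSJ piece $W$ is hyperbolic, or is Seifert fibered over an orbifold of negative Euler characteristic. For $g\in\pi_1\partial_0$ we then define a length $|g|$. In the hyperbolic case it is the Euclidean length of $g$ on the cusp torus whose shortest closed geodesic has length $1$; this torus bounds an embedded open cusp neighbourhood, by Shimizu's lemma. In the Seifert case it is the absolute value of the intersection number of $g$ with a fiber.

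If $F$ is a two-sided essential surface in $W$ with $n$ boundary curves of slope $g$ on $\partial_0$, then
\begin{equation}\label{eq:six}
n|g|\le6|\chi(F)| .
\end{equation}
In the hyperbolic case this is the Agol--Lackenby inequality~\cite[Theorem~5.1]{Ag},~\cite{La}, whose proof allows further boundary curves on other cusps. In the Seifert case, suppose that $|g|\ne0$. Then the components of $F$ that meet $\partial_0$ are horizontal. They cover the base with total degree $n|g|$, and the base has Euler characteristic at most $-1/6$.

\begin{lemma}\label{lem:short}
Suppose that $K=T_q$ and $|X|\ge1$, or that $K=T_{2,p+1}$ and $|X|\ge2$. If no two circles are parallel in $E_X$, then there is $e\in X$ such that $\partial_e$ is good, $|\lambda_e|\ge1$, and $|\mu_e|\le6(t+1)$.
\end{lemma}

\begin{proof}
For $e\in X$, the pair of pants $\Pi_e=\Delta_e\cap E_X$ is essential, since each of its boundary curves has nonzero linking number with $K$.

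\smallskip
\noindent\emph{Claim.} Let $R$ be an incompressible torus in $E_X$ that bounds a solid torus $V\subset S^3$ in which $K$ has winding number $2$. Then the other side $U$ of $R$ contains just one of the circles, and $R$ is boundary parallel.
\smallskip

Since $K$ is not a satellite, $V$ is unknotted and $U$ is a solid torus. Isotope $R$ so that it meets the surfaces $\Pi_e$ in curves that are essential in both. A curve that is innermost in $\Delta_e$ bounds a meridian disk of $V$, so it surrounds both points of $K\cap\Delta_e$. Thus all the curves in $\Pi_e$ are parallel to $\lambda_e$. It follows that the circles lying in $U$ are joined to longitudes of $U$ by disjoint annuli in $U$. There is at least one such circle, by incompressibility. There are not two, as they would be parallel. The single circle is a core of $U$, and the claim follows.

Now fix $e\in X$, and let $W$ be the JSJ piece containing $\partial_e$. Put $\Pi_e$ in minimal position with respect to the JSJ tori, and let $\Pi$ be the component of $\Pi_e\cap W$ containing $\lambda_e$. Suppose that $\Pi$ is an annulus, ending on a JSJ torus $R$. The curves of $R\cap\Pi_e$ are parallel in $R$, so all of them have linking number $\pm2$ with $K$. An innermost one shows that $R$ bounds a solid torus in which $K$ has winding number $2$. This contradicts the claim. So $\Pi$ is a pair of pants, and it is horizontal if $W$ is Seifert fibered. Hence $\partial_e$ is good and $|\lambda_e|\ge1$, for every $e\in X$.

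Let $F$ be a genus one Seifert surface if $K=T_q$, and the cabling annulus if $K=T_{2,p+1}$. Isotope $F$ in the exterior of $K$ to minimize $\sum_{e\in X}n_e$, where $n_e=|F\cap c_e|$. For the Seifert surface this sum is clearly positive.

It is also positive for the annulus. The annulus splits the exterior of $K$ into two solid tori, whose cores link $K$ twice and $p+1$ times. If it missed all the circles, they would all lie in the first solid torus, with winding number $1$. The boundary of this solid torus would be incompressible in $E_X$, and the claim would give $|X|=1$.

By minimality, $F\cap E_X$ is incompressible, and it is essential since its Euler characteristic is negative. Choose $e$ with $n_e$ largest, so that $|\chi(F\cap E_X)|\le(t+1)n_e$. Put $F\cap E_X$ in minimal position with respect to the JSJ tori, and apply~\eqref{eq:six} to its part in the piece containing $\partial_e$. This gives $|\mu_e|\le6(t+1)$.
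\end{proof}

A \emph{homogeneous quasimorphism} is a real function $\varphi$ on a group such that $\varphi(g^n)=n\varphi(g)$ for all $n\in\ZZ$ and the \emph{defect} $\sup|\varphi(gh)-\varphi(g)-\varphi(h)|$ is finite. It is constant on conjugacy classes. The next result is proved in Section~\ref{sec:quasi}.

\begin{proposition}\label{pro:quasi}
Let $\partial_0$ be a good boundary torus of a non-split link exterior $E$, and let $\lambda\in\pi_1\partial_0$. Call an element of $\pi_1E$ \emph{outer} if it is conjugate into the group of another boundary torus. Let each of $g_1,\dots,g_t$ be a product of two outer elements. Then $\pi_1E$ has a homogeneous quasimorphism $\varphi$ of defect $O(t)$ such that:
\begin{enumerate}
\item[(i)] $\varphi(\lambda)=|\lambda|$, and $|\varphi(g)|\le|g|$ for all $g\in\pi_1\partial_0$;
\item[(ii)] $\varphi$ vanishes on outer elements;
\item[(iii)] $\varphi(g_i)=0$ unless $g_i$ is conjugate into $\pi_1\partial_0$.
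\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:sum}
Let $X$ and $e$ be as in Lemma~\ref{lem:short}. Let $J$ consist of $e$ and all $f\in I\setminus X$ such that $c_f$ is freely homotopic to $\lambda_e$ in $E_X$. Then $|\sum_{f\in J}k_f|\le C_0t^2$, for an absolute constant $C_0$.
\end{lemma}

\begin{proof}
For $f\notin X$, write $\lambda_f$ for the class of $c_f$. Every $\lambda_f$ is a product of two meridians of $K$, so we may apply Proposition~\ref{pro:quasi} to $\partial_e$, $\lambda_e$, and the elements $\lambda_f$, $f\in I$.

If $f\in X\setminus\{e\}$, then $\varphi(\lambda_f)=\varphi(\mu_f)=0$. If $f\notin X$ and $\lambda_f$ is conjugate to $\lambda_e^a\mu_e^b$, then linking numbers with $c_e$ and with $K$ give $b=0$ and $a=1$. So $\varphi(\lambda_f)=|\lambda_e|$ for $f\in J$, and $\varphi(\lambda_f)=0$ for all other $f$.

Read a longitude of $K$ from the diagram of the link. A passage through $h$ full twists on two strands contributes the $\pm h$-th power of the loop around both strands, times a power of a meridian of $K$. The sign depends on the direction of travel. The longitude is thus a product of $O(t)$ factors, which are conjugates of:
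\begin{itemize}
\item powers of meridians of $K$;
\item $\mu_f$, twice for each $f\in X$;
\item $\lambda_f^{k_f}$, twice for each $f\in I$;
\item an element and its inverse, for each stem.
\end{itemize}
The longitude is outer. Applying $\varphi$, we get
\[
\Bigl|\,2|\lambda_e|\sum_{f\in J}k_f+2\varphi(\mu_e)\Bigr|=O(t^2).
\]
The lemma follows, since $|\lambda_e|\ge1$ and $|\varphi(\mu_e)|\le6(t+1)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:rigid}]
We modify $X$ and $k$, keeping the knot type of $K(k)$ and the following two properties.
\begin{enumerate}
\item[(P1)] There are disjoint cliques $Y_e\ni e$, for $e\in X$, such that $k_e$ is the sum of the original coordinates over $Y_e$. For distinct $e,f\in X$, a chord of $Y_e$ crosses a chord of $Y_f$ if and only if $e$ crosses $f$.
\item[(P2)] The set $I\setminus X$ is partitioned into \emph{packets}. The circles of a packet are freely homotopic in $E_X$, and the sum of their coordinates is at most $C_0t^2$ in absolute value.
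\end{enumerate}
Initially $X=I$ and $Y_e=\{e\}$. Removing an element from $X$ enlarges $E_X$, so homotopic circles remain homotopic. As long as $|X|$ is as large as Lemma~\ref{lem:short} requires, we perform one of two steps.

\smallskip
\emph{Suppose that $c_e$ and $c_f$ are parallel.} A change of $k$ supported on $X$ amounts to surgery on the corresponding circles. Twisting along the annulus shows that, under such changes, the knot type depends on $k_e$ and $k_f$ only through $k_e+k_f$.

Consider the coefficient of $z^2$ in the Conway polynomial of $K(k)$. By the skein relation, increasing $k_a$ by one increases it by the linking number of the link obtained by smoothing at $a$. Increasing $k_b$ by one raises this linking number by $1$ if $b=a$ or $b$ crosses $a$, and leaves it unchanged otherwise. For each $b\in X$, these second differences must agree for $a=e$ and $a=f$. So $e$ crosses $f$, and they cross the same other chords of $X$.

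Replace $(k_e,k_f)$ by $(k_e+k_f,0)$. This changes $E_X$ only by twists along $\Delta_e$ and $\Delta_f$, which fix the circles outside $X$. Replace $Y_e$ by $Y_e\cup Y_f$, remove $f$ from $X$, and make $\{f\}$ a packet. Both properties persist.

\smallskip
\emph{Suppose that no two circles are parallel.} Take $e$ and $J$ from Lemma~\ref{lem:sum}. The set $J\setminus\{e\}$ is a union of fewer than $t$ packets, so $|k_e|\le C_0t^3$. Remove $e$ from $X$, and make $J$ a single packet. By Lemma~\ref{lem:sum}, (P2) persists with the same constant, and (P1) is unaffected.

\smallskip
Each coordinate is at most $C_0t^3$ in absolute value when its index leaves $X$, and it never changes afterwards. The process ends with $X=\emptyset$ for $T_q$, and with $|X|\le1$ for $T_{2,p+1}$. By (P1), the final vector is the required $k'$.
\end{proof}

\section{Proof of Proposition~\ref{pro:quasi}}\label{sec:quasi}

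Let $H$ be a horoball in $\mathbb H^3$. Move $H$ to the region above height $1$ in the upper half-space. Two ideal points $\xi,\eta$ other than the centre of $H$ then become complex numbers, and we put $d_H(\xi,\eta)=\eta-\xi$. The \emph{sides} at $H$ of a triple $(\xi,\eta,\zeta)$ are $d_H(\xi,\eta)$, $d_H(\eta,\zeta)$ and $d_H(\zeta,\xi)$. They sum to zero. The \emph{gap} at $H$ is their least modulus, and $H$ is \emph{deep} if some side has modulus at least $10$.

\begin{observation}\label{obs:gap}
Consider a family of horoballs with disjoint interiors, and three distinct ideal points that are not centres. After omitting at most three horoballs, the gaps at the deep horoballs sum to at most $24$.
\end{observation}

\begin{proof}
Take the points to be $0,1,\infty$, and consider the deep horoballs at which the side from $0$ to $1$ is shortest. If such a horoball has centre $z$ and Euclidean diameter $\rho$, its sides have moduli $\rho/|z|$, $\rho/|z-1|$ and $\rho/(|z||z-1|)$. Hence $|z|,|z-1|\ge1$ and $\rho\ge5|z|$.

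Put $a=2|z|^2/\rho$. The gap is at most $4/a$. The horoball contains the vertical segment over $0$ between the heights $a$ and $\rho/2$, and $\rho/2\ge\max\{2,2a\}$. By disjointness, at most one of these horoballs has $a\le1$, and any two of the other values of $a$ differ by a factor of at least $2$. The gaps of these others sum to at most $8$. The two remaining sides are treated in the same way.
\end{proof}

\subsection{A tree of hyperbolic spaces}

Let $G=\pi_1E$, and let $W$ be the JSJ piece containing $\partial_0$. The group $\pi_1W$ acts on $\mathbb H^3$ through a discrete group. If $W$ is Seifert fibered, we use a Fuchsian group that uniformizes the base with cusps; the base is orientable because $S^3$ contains no Klein bottle. In both cases the parabolic points correspond to the boundary planes of the universal cover of $W$. At each parabolic point, take the horoball on whose boundary the shortest translation has length $1$. By Shimizu's lemma, these horoballs have disjoint interiors.

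Take the Bass--Serre tree of the JSJ decomposition. Attach a \emph{leaf} for each boundary plane of the universal cover of $E$ that does not cover $\partial_0$. The group $G$ acts on this tree without inversions, and each outer element fixes a leaf. Call the vertices corresponding to $W$ \emph{special}. A special vertex $v$ carries a copy of $\mathbb H^3$, with sphere at infinity $S_v$, and the edges at $v$ give distinct parabolic points of $S_v$. Let $\mathcal H$ be the set of horoballs that correspond to $\partial_0$, in all these copies. Their stabilizers act by translations, so we can choose the functions $d_H$, for $H\in\mathcal H$, equivariantly.

A \emph{point} $\xi$ will mean a non-special vertex, an end of the tree, or an element of some $S_u$ that is not a centre of a horoball of $\mathcal H$. In the last case $\xi$ is located at $u$, and we put $\xi_u=\xi$. For every other special vertex $v$, let $\xi_v\in S_v$ be given by the first edge from $v$ towards $\xi$. If $H$ belongs to $v$, put $d_H(\xi,\eta)=d_H(\xi_v,\eta_v)$.

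Three points have distinct images in at most one sphere $S_v$, namely at their median. At all other special vertices their gaps are zero. So the conclusion of Observation~\ref{obs:gap} holds for every triple of points and the whole family $\mathcal H$.

Call a triple \emph{parabolic} if it has the form $(\xi,\omega,x\omega)$, where $x\in G$ fixes the leaf $\xi$. We claim that all gaps of such a triple are at most $2$. Suppose that its images in $S_v$ are distinct. Then $v$ lies on the paths from $\xi$ to $\omega$ and to $x\omega$, so $x$ fixes $v$. It acts on $S_v$ as a nontrivial parabolic fixing $\xi_v$. In the coordinate given by a horoball $H$ at $v$,
\[
\frac1{x\omega_v-\xi_v}=\frac1{\omega_v-\xi_v}+b ,
\]
where $|b|\ge1$ by Shimizu's lemma. One of the denominators therefore has modulus at most $2$, as claimed. Hence the gaps of a parabolic triple at \emph{all} deep horoballs sum to at most $30$.

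\subsection{The quasimorphism}

Discard the $g_i$ that are conjugate into $\pi_1\partial_0$. Each remaining $g_i$ fixes a point $\omega_i$. Indeed, it fixes an end or a vertex; and if this vertex $v$ is special, it has a fixed point in $S_v$, which cannot be a centre of a horoball of $\mathcal H$. Write $g_i=x_iy_i$, where $x_i$ and $y_i$ fix leaves $\xi_i$ and $\eta_i$. Put $\omega_i'=y_i\omega_i=x_i^{-1}\omega_i$. Then
\begin{equation}\label{eq:triples}
(\xi_i,\omega_i,\omega_i')\quad\text{and}\quad(\eta_i,\omega_i,\omega_i')
\end{equation}
are parabolic triples.

For $g\in\pi_1\partial_0$, let $\vec g\in\CC$ be its translation vector on the horoball $H_0$ preserved by $\pi_1\partial_0$, so that $|\vec g|=|g|$. Choose a real linear map $L\colon\CC\to\RR$ of norm $1$ with $L\vec\lambda=|\lambda|$.

For each triple in~\eqref{eq:triples} and each horoball that is deep for it, name the sides $a,b,c$, with $c$ the shortest. Take the interval between $La$ and $-Lb$, which has length at most $|c|$. Let $Z\subset\RR$ be the union of all these intervals, their negatives, and $[-10,10]$. Its measure satisfies $|Z|\le20+120t$. Define
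\[
\psi(s)=\int_0^s\mathbf 1_{\RR\setminus Z},\qquad
\Psi_H(\xi,\eta)=\psi\bigl(L\,d_H(\xi,\eta)\bigr).
\]
The function $\psi$ is odd and $1$-Lipschitz, it vanishes on $[-10,10]$, and $|\psi(s)-s|\le|Z|$. For any three points put
\[
\delta(\xi,\eta,\zeta)=\sum_{H\in\mathcal H}\bigl(\Psi_H(\xi,\eta)+\Psi_H(\eta,\zeta)+\Psi_H(\zeta,\xi)\bigr).
\]
Only deep horoballs contribute. Each term is bounded in absolute value both by twice the gap and by $3|Z|$. So the sum converges absolutely, and
\begin{equation}\label{eq:defect}
|\delta(\xi,\eta,\zeta)|\le48+9|Z|=O(t).
\end{equation}
For the triples in~\eqref{eq:triples}, every term vanishes: we have $\psi(La)=-\psi(Lb)$ by the choice of $Z$, and $\psi(Lc)=0$ since $|c|\le2$.

For leaves $\xi,\eta$, put $\Phi(\xi,\eta)=\sum_H\Psi_H(\xi,\eta)$. This is a finite sum, since $\xi_v\ne\eta_v$ for only finitely many $v$, and a geodesic between parabolic points meets only finitely many of our horoballs. The function $\Phi$ is antisymmetric and $G$-invariant, and its coboundary is $\delta$. By~\eqref{eq:defect},
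\[
\varphi(g)=\lim_{n\to\infty}\Phi(\eta,g^n\eta)/n
\]
is a homogeneous quasimorphism of defect $O(t)$ that does not depend on the leaf $\eta$.

\subsection{The three properties}

Property (ii) holds because outer elements fix leaves.

For (i), let $g\in\pi_1\partial_0$, and let $\omega$ be the centre of $H_0$. If we omit $H_0$ from all sums, then $\omega$ may be used as a point, and~\eqref{eq:defect} still holds. The finite sums $\sum_{H\ne H_0}\Psi_H(\eta,\omega)$ and $\sum_{H\ne H_0}\Psi_H(g^n\eta,\omega)$ are equal, by invariance. So the horoballs other than $H_0$ contribute $O(t)$ to $\Phi(\eta,g^n\eta)$, while $H_0$ contributes $\psi(nL\vec g)$. Thus $\varphi(g)=L\vec g$, which gives (i).

For (iii), drop the index $i$. For a point $\omega$ and leaves $\xi,\eta$, put
\[
\beta_\omega(\xi,\eta)=\Phi(\xi,\eta)-\delta(\xi,\eta,\omega)
=\sum_H\bigl(\Psi_H(\xi,\omega)-\Psi_H(\eta,\omega)\bigr).
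\]
Then $\beta_\omega(\xi,\eta)+\beta_\omega(\eta,\zeta)=\beta_\omega(\xi,\zeta)$, and $\beta_\omega-\Phi$ is bounded. Since $g$ fixes $\omega$, we have $\beta_\omega(\eta,g^n\eta)=n\beta_\omega(\eta,g\eta)$, and so $\varphi(g)=\beta_\omega(\eta,g\eta)$. Using $g\eta=x\eta$, $x\xi=\xi$ and $x^{-1}\omega=\omega'$, we obtain
\begin{align*}
\varphi(g)&=\beta_\omega(\eta,\xi)+\beta_\omega(\xi,x\eta)
=\beta_\omega(\eta,\xi)-\beta_{\omega'}(\eta,\xi)\\
&=\delta(\eta,\xi,\omega')-\delta(\eta,\xi,\omega)
=\delta(\eta,\omega,\omega')-\delta(\xi,\omega,\omega').
\end{align*}
The last equality holds term by term. The two final triples are those in~\eqref{eq:triples}, so $\varphi(g)=0$. \qed

\section{Open questions}

Our extremal shadows are connected sums. Does the order $m^3\log m$ persist if only prime shadows are allowed?

We have not tried to optimize the constants in Theorem~\ref{thm:diag}, and our two bounds are far apart in this respect. Does $n(m)/(m^3\log m)$ converge?

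\end{document}
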